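\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\rank{\operatorname{rk}}
\def\tr{\operatorname{tr}}
\def\HFhat{\widehat{\operatorname{HF}}}
\def\HFKhat{\widehat{\operatorname{HFK}}}

\title[Tight fibred knots and one more Hopf band]{Tight fibred knots, L-space surgeries\\ and one more Hopf band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Misev and Spano: in each genus $g\geq 2$, infinitely many hyperbolic, fibred, strongly quasipositive knots are algebraically concordant to $T(2,2g+1)$ and have no L-space surgery. After one use of the skein exact sequence, the obstruction is a single coefficient of the Alexander polynomial of a two-component link.
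\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction and statement of result}
An {\em L-space} is a rational homology sphere $M$ with $\rank\HFhat(M)=|H_1(M,\Z)|$. Knots with an L-space surgery, such as torus knots, are fibred~\cite{Ghi,Ni1} and, up to mirroring, strongly quasipositive~\cite{He}. Misev and Spano proved that the converse fails even within the algebraic concordance class of a torus knot.

\begin{theorem}[Misev, Spano~\cite{MS}] \label{thm:main}
Let $g\geq 2$. There are infinitely many pairwise distinct knots $K\subset S^3$ of genus $g$ such that
\begin{enumerate}
\item $K$ and the torus knot $T(2,2g+1)$ are algebraically concordant,
\item $K$ is hyperbolic, fibred and strongly quasipositive,
\item no nontrivial Dehn surgery on $K$ is an L-space.
\end{enumerate}
\end{theorem}

Their examples and ours share the Alexander polynomial of $T(2,2g+1)$, so this invariant cannot detect (3). The point of this note is that it can once a further Hopf band has been plumbed on. This turns our knots $K_n$ into two-component links $L_n$, whose Alexander polynomials have a second variable. We find a coefficient $\pm n^2$ in $(1-x)(1-y)\Delta_{L_n}(x,y)$. Since one crossing change takes $L_n$ to the fixed link $T(2,2g)$, the skein exact sequence forces
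\[ \rank\HFKhat(K_n)\longrightarrow\infty. \]
This rules out L-space surgeries for large $n$, and at the same time shows that infinitely many of the $K_n$ are distinct.

The knots and the tools are presented in Section~\ref{sec:tools}. Section~\ref{sec:proof} contains the computation and the proof of all three properties.

\subsection{Relation to earlier work}
The construction of the $K_n$ is that of Misev~\cite{Mis}, who attributes the idea to Baader: a Hopf band is plumbed to the fibre of $T(2,2g)$ along an arc twisted around a separating curve. We compose the Dehn twists in a different order from~\cite{Mis,MS}. The order matters for our computation, and we do not claim that the two families coincide. We therefore prove (1) and (2) as well, and use no result of either paper.

The proof in~\cite{MS} also shows that knot Floer homology grows. It applies a surgery exact triangle twice, identifies one of its terms with a Lagrangian Floer group through sutured Floer homology, and estimates that group by four applications of Seidel's exact triangle. Later, Ni~\cite{Ni2} and Ghiggini and Spano~\cite{GS} bounded the rank of knot Floer homology from below by the minimal number of fixed points of the monodromy, by way of symplectic Floer homology. Building on this link with fixed points, Farber, Reinoso and Wang~\cite{FRW} showed that $T(2,5)$ and its mirror are the only genus two knots with L-space surgeries. Our argument needs no sutured, Lagrangian or symplectic Floer homology, and no geometric intersection numbers or stretch factors.

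The trace we compute is a twisted Lefschetz number, whose relation to torsion is classical~\cite{Fr}. Our monodromies lift braids related by iterated exchange moves, and such braids have been told apart by Alexander polynomials of auxiliary links before; see Shinjo and Stoimenow~\cite{SS}. Our use of a definite Seifert form to prove hyperbolicity is in the spirit of Boileau, Boyer and Gordon~\cite{BBG}.

\section{Monodromies, L-spaces and Alexander polynomials} \label{sec:tools}

\subsection{The fibred knots $K_n$ and the links $L_n$}
Fix $g\geq 2$ and put $m=2g+2\geq 6$. Let $\Sigma$ be the double cover of a round disc $D\subset\C$, branched at the points $1,\ldots,m$. It has two boundary circles. The segments $[i,i+1]$ lift to a chain of simple closed curves $\gamma_1,\ldots,\gamma_{m-1}$. We write $t_\gamma$ for the right Dehn twist on a curve $\gamma$, abbreviate $t_i=t_{\gamma_i}$, and compose from right to left. Let
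\[ F\subset S\subset\Sigma \]
be the parts of $\Sigma$ lying over $\{\operatorname{Re}\geq 5/2\}$ and $\{\operatorname{Re}\geq 3/2\}$. The surface $S$ has genus $g$ and connected boundary. Let $c\subset F$ be the boundary of a regular neighbourhood of $\gamma_3\cup\gamma_4$. For $n\in\N$, set
\[ \psi_n=t_c^{\,n}\,(t_3t_4\cdots t_{m-1})\,t_c^{-n}. \]
The open book $(F,\psi_n)$ is conjugate to $(F,\psi_0)$, so its binding is $T(2,2g)\subset S^3$ for all $n$. Define
\[ K_n=\text{the binding of }(S,\,t_2\psi_n),\qquad L_n=\text{the binding of }(\Sigma,\,t_1t_2\psi_n). \]
We get $S$ from $F$, and $\Sigma$ from $S$, by attaching a $1$-handle, over which $\gamma_2$, respectively $\gamma_1$, runs once. Each step is thus the plumbing of a positive Hopf band~\cite{Sta}. In particular $K_n$ is a fibred knot of genus $g$ in $S^3$, with $K_0=T(2,2g+1)$, and $L_n$ is a fibred two-component link in $S^3$.

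\subsection{Floer homology of knots and links}
We work over $\Z/2$, and $\rank\HFKhat$ denotes the total rank. For a Laurent polynomial $P$, let $\|P\|$ be the sum of the absolute values of its coefficients. Three standard facts are all the Floer theory we need.

\begin{theorem}[Ozsv\'ath, Szab\'o] \label{thm:OS}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If a knot $K\subset S^3$ of genus $g$ has a nontrivial L-space surgery, then $\HFKhat(K)$ has rank at most one in each Alexander degree. Hence $\rank\HFKhat(K)\leq 2g+1$.
\item If $(L_+,L_-,K)$ is an oriented skein triple whose resolution $K$ is a knot, there is an exact sequence
\[ \cdots\to\HFKhat(L_-)\to\HFKhat(K)\otimes W\to\HFKhat(L_+)\to\HFKhat(L_-)\to\cdots \]
preserving Alexander degrees, where $W$ has rank four, with ranks $1,2,1$ in degrees $-1,0,1$.
\item For a two-component link $L$, the Alexander grading of $\HFKhat(L)$ is the sum of two gradings, with graded Euler characteristic $(1-x)(1-y)\Delta_L(x,y)$ up to a unit. Hence
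\[ \rank\HFKhat(L)\geq\|(1-x)(1-y)\Delta_L(x,y)\|. \]
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem~1.2]{OS2}; arbitrary slopes reduce to positive integral ones by mirroring and~\cite[Section~9]{OS4}. Part (b) is in \cite[Section~1.1]{OS1}, and (c) is \cite[Equation~(1) and Theorem~1.1]{OS3}.

\begin{lemma} \label{lem:skein}
$\rank\HFKhat(L_n)\leq 4\rank\HFKhat(K_n)+\rank\HFKhat(T(2,2g))$.
\end{lemma}

\begin{proof}
In $S^3$, the fibre $\Sigma$ consists of $S$ and a band with one full twist, running parallel to the plumbing arc $b=\gamma_1\cap S$. Consider one of the two positive crossings of this twist. Resolving it cuts the band and leaves $\partial S=K_n$. Changing it untwists the band. The untwisted band is parallel to a neighbourhood of $b$ in $S$, so the resulting link is the boundary of $S$ cut along $b$. As $b$ is the cocore of the handle attached to $F$, this link is $\partial F=T(2,2g)$. Now apply Theorem~\ref{thm:OS}(b).
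\end{proof}

\subsection{The Alexander polynomial and a trace} \label{sec:fox}
Let $p,q\in\partial\Sigma$ be the lifts of the top point of $D$; there is one on each boundary circle. The preimage of the straight segment from the top point to the branch point $i$ is a path $e_i$ from $p$ to $q$, and $\Sigma$ deformation retracts to the graph $e_1\cup\ldots\cup e_m$. The twist $t_i$ lifts a half twist of $D$, so Artin's formula for the action of the braid group lifts to
\begin{equation} \label{eq:artin}
t_i(e_i)=e_ie_{i+1}^{-1}e_i,\qquad t_i(e_{i+1})=e_i,\qquad t_i(e_j)=e_j\quad (j\neq i,i+1).
\end{equation}

Let $\Lambda=\Z[u^{\pm1}]$ and let $E_1,\ldots,E_m$ be the standard basis of column vectors of $\Lambda^m$. A word $w$ in the $e_i^{\pm1}$ has a {\em weight} $|w|$, obtained by substituting
\[ |e_i|=1\quad\text{for $i$ odd},\qquad |e_i|=u\quad\text{for $i$ even}. \]
It also has a {\em class} $[w]\in\Lambda^m$, given by the rules of Fox calculus:
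\[ [e_i]=E_i,\qquad [ww']=[w]+|w|\,[w'],\qquad [w^{-1}]=-|w|^{-1}[w]. \]
For a path $w$ starting at $p$, this is its class in the homology $H_1(\Sigma,\{p,q\};\Lambda)=\Lambda^m$ twisted by the weight. A diffeomorphism $h$ of $\Sigma$ which fixes the boundary and preserves the weights of loops acts on this module by a matrix $h_*$. We have $h_*[w]=[h(w)]$ for such paths, and $(hh')_*=h_*h'_*$.

\begin{lemma} \label{lem:trace}
Let $L\subset S^3$ be a fibred link with monodromy $\phi\colon\Sigma\to\Sigma$, and suppose that $|\phi(e_i)|=u^{-1}|e_i|$ for all $i$. Then, with $u=x/y$ and up to a unit,
\[ (1-x)(1-y)\Delta_L(x,y)=\det(I-x\phi_*). \]
Consequently $\rank\HFKhat(L)\geq\|\tr\phi_*\|$.
\end{lemma}

\begin{proof}
The exterior of $L$ is the mapping torus of $\phi$. Up to homotopy, it is the complex $X$ formed from $e_1\cup\ldots\cup e_m$ by adding meridians $\mu_p,\mu_q$ at $p,q$ and $2$-cells along the loops $e_i\,\mu_q\,\phi(e_i)^{-1}\mu_p^{-1}$. Give $\mu_p,\mu_q$ the weights $x,y$. For $u=x/y$ the attaching loops have weight $1$, so the weight is the abelianisation map of $\pi_1(X)$. By Milnor's theorem, the associated Reidemeister torsion of $X$ is $\Delta_L(x,y)$; see~\cite{Mil} and \cite[Section~1.1]{Tu}. The two circles $\mu_p\cup\mu_q$ have torsion $(1-x)^{-1}(1-y)^{-1}$, and the chain complex of $(X,\mu_p\cup\mu_q)$ is $I-x\phi_*$, from degree two to degree one. The formula follows by multiplicativity of torsion.

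In the variables $x,u$, which generate the same group of monomials as $x,y$, the determinant is $1-x\tr\phi_*+x^2(\cdots)$. Theorem~\ref{thm:OS}(c) gives the inequality.
\end{proof}

\section{Proof of the main theorem} \label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta=t_1t_2\cdots t_{m-1}$ and $d=t_1t_2(c)$. The monodromy of $L_n$ is
\[ \phi=t_1t_2\psi_n=t_d^{\,n}\;\delta\;t_c^{-n}. \]
We compute the matrices of the three factors, writing $z=(1-u)(1-u^{-1})$.

\begin{enumerate}[leftmargin=*]
\item[1.] By \eqref{eq:artin}, $\delta(e_i)=e_1e_{i+1}^{-1}e_1$ for $i<m$, and $\delta(e_m)=e_1$. So $\delta$ multiplies the weight of each $e_i$ by $u^{-1}$, and
\[ \delta_*E_i=(1+u^{-1})E_1-u^{-1}E_{i+1}\qquad\text{for $i$ odd}. \]
The word $\delta(e_i)$ contains $e_i$ only if $i=1$, so $\tr\delta_*=1+u^{-1}$.

\item[2.] Let $r=e_3e_4^{-1}e_5$ and $s=e_5e_4^{-1}e_3$. By \eqref{eq:artin}, the lifted full twist $(t_3t_4)^3$ fixes $r$ and $s$ and maps $e_i$ to $re_i^{-1}s$ for $i=3,4,5$. Its square is $t_c$, by the chain relation~\cite[Section~4.4]{FM}. Hence
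\[ t_c(e_i)=rs^{-1}e_i\,r^{-1}s\qquad(i=3,4,5), \]
and the other $e_i$ are fixed. We have $|r|=|s|=u^{-1}$, so $t_c$ preserves weights, and for $i=3,4,5$
\[ [t_c(e_i)]=E_i+(1-u|e_i|)\,([r]-[s]),\qquad [r]-[s]=(1-u^{-1})(E_3-E_5). \]
In other words $(t_c)_*=I+z\,v\ell$, with the column and row vectors
\[ v=E_3-E_5,\qquad \ell=(0,\,0,\,1,\,1+u,\,1,\,0,\ldots,0). \]

\item[3.] The twist $t_d$ acts on the paths $e_i'=t_1t_2(e_i)$ by the same words as $t_c$ does on the $e_i$. These paths are
\[ e_1'=e_1e_2^{-1}e_1,\qquad e_2'=e_1e_3^{-1}e_1,\qquad e_3'=e_1,\qquad e_i'=e_i\quad(i\geq4). \]
Since $e_3',e_4',e_5'$ again have weights $1,u,1$, step 2 applies in the basis $[e_i']$. So $t_d$ preserves weights and $(t_d)_*=I+z\,v'\ell'$, where $v'=[e_3']-[e_5']$ and $\ell'[e_i']=\ell E_i$ for all $i$. As $[e_1']=(1+u^{-1})E_1-u^{-1}E_2$ and $[e_2']=2E_1-E_3$, this gives
\[ v'=E_1-E_5,\qquad \ell'=(1,\,1+u,\,2,\,1+u,\,1,\,0,\ldots,0). \]
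\end{enumerate}

Thus $\phi$ satisfies the hypothesis of Lemma~\ref{lem:trace}. Because $\ell v=\ell'v'=0$,
\[ \phi_*=(I+nz\,v'\ell')\;\delta_*\;(I-nz\,v\ell). \]
By step 1, $\delta_*v=u^{-1}(E_6-E_4)$ and $\delta_*v'=u^{-1}(E_6-E_2)$. So $\ell\delta_*v$, $\ell'\delta_*v$ and $\ell'\delta_*v'$ all equal $-(1+u^{-1})$, while $\ell v'=-1$. Therefore
\begin{equation} \label{eq:trace}
\begin{split}
\tr\phi_*&=\tr\delta_*+nz\,(\ell'\delta_*v'-\ell\delta_*v)-n^2z^2\,(\ell'\delta_*v)(\ell v')\\
&=(1+u^{-1})(1-n^2z^2).
\end{split}
\end{equation}
The coefficient of $u^2$ is $-n^2$. Lemmas~\ref{lem:trace} and~\ref{lem:skein} now yield
\[ n^2\leq\rank\HFKhat(L_n)\leq 4\rank\HFKhat(K_n)+\rank\HFKhat(T(2,2g)). \]
Hence $\rank\HFKhat(K_n)\to\infty$, and we can choose infinitely many $K_n$ whose ranks are pairwise different and exceed $2g+1$. These knots are pairwise distinct, and they satisfy (3) by Theorem~\ref{thm:OS}(a).

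\medskip
It remains to check (1) and (2) for these knots. Let $M$ be the action of the monodromy $t_2\psi_n$ on $H_1(S,\Z)$ and let $V$ be the Seifert form. With suitable sign conventions, $V(a,b)-V(b,a)$ is the intersection form $a\cdot b$ and $V(b,a)=V(Ma,b)$, as for any fibred knot. Thus
\begin{equation} \label{eq:seifert}
V\bigl((I-M)a,b\bigr)=a\cdot b .
\end{equation}
The intersection form is unimodular, so $I-M$ is invertible over $\Z$ and $M$ determines~$V$. Since $c$ is nullhomologous, $M$ does not depend on $n$. So $K_n$ has the Seifert form of $K_0=T(2,2g+1)$, which proves (1). In particular the quadratic form $V(a,a)$ is definite, and $|V(\gamma_i,\gamma_i)|=1$ on the basis $\gamma_2,\ldots,\gamma_{m-1}$ of $H_1(S,\Z)$.

The fibre of $K_n$ is a plumbing of positive Hopf bands, so $K_n$ is strongly quasipositive~\cite{Ru}. By Thurston's theorem~\cite{Ot}, $K_n$ is hyperbolic unless its monodromy is freely isotopic to a periodic or a reducible map $f$. In the periodic case the exterior is Seifert fibred, so $K_n$ is a torus knot. It then has a lens space surgery~\cite{Mos}, contrary to (3).

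Suppose that $f$ preserves a nonempty system of disjoint essential curves, none parallel to $\partial S$. By \eqref{eq:seifert} and definiteness,
\[ a\cdot Ma=-V\bigl((I-M)a,(I-M)a\bigr)\neq 0\qquad\text{for all }a\neq 0. \]
So no nonseparating curve is equal to or disjoint from its image under $f$. Each curve of the system therefore bounds a subsurface of genus strictly between $0$ and $g$. Let $R$ be an innermost one. Its image is equal to or disjoint from $R$, and as $R$ contains a nonseparating curve, $f(R)=R$. The splitting $H_1(S)=H_1(R)\oplus H_1(S\setminus R)$ is then $M$-invariant and orthogonal for the intersection form, hence orthogonal for $V$ by \eqref{eq:seifert}. Since $V$ is integral and definite and $|V(\gamma_i,\gamma_i)|=1$, each $\gamma_i$ lies in one of the summands. Since $\gamma_i\cdot\gamma_{i+1}\neq0$, they all lie in the same one. This is impossible, because they form a basis and both summands are nonzero. So $K_n$ is hyperbolic, and (2) holds.
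\end{proof}

\begin{remark}
Keeping track of Alexander degrees shows that only $K_0$ needs to be discarded. For $n\geq1$, formula \eqref{eq:trace} gives $\|\tr\phi_*\|=12n^2-2$. The polynomial $\det(I-x\phi_*)$ has degree $2g+2$ in $x$, so after symmetrising, its linear term lies in Alexander degree $-g$. This is the lowest degree for the fibred links $K_n$ and $T(2,2g)$, and both have rank one there. Theorem~\ref{thm:OS}(b) in degree $-g$ gives
\[ 12n^2-2\leq 1+2+\rank\HFKhat(K_n;-g+1). \]
The last rank is thus at least $7$, and every $K_n$ with $n\geq1$ has properties (1)--(3).
\end{remark}

\end{document}
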